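\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\ul}{\underline}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\jap}[1]{\langle #1\rangle}
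\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Large time existence and the rigid lid limit for the free surface Euler equations with large topography variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free surface Euler equations without surface tension, for a fluid with vorticity and weak density variations, above a bottom whose variations need not be small. Let $\eps$ be the nonlinearity parameter (or Froude number) and $\mu$ the shallowness parameter. We first prove that solutions exist for times of order $1/\eps$, uniformly in $\mu$. We then justify the rigid lid approximation on the whole lifespan of the limit flow: if the rigid lid flow is regular on $[0,T]$, then for small $\eps$ the free surface flow exists on $[0,T/\eps]$, and its slow part converges at an explicit rate. The data are not assumed to be well prepared, and the topography, which is smooth and compactly supported, may trap waves. In three dimensions the result is uniform in $\mu\in(0,1]$. As a consequence, the lake equations are derived from the three dimensional free surface Euler equations on arbitrarily long intervals of the slow time, with no relation between $\eps$ and $\mu$.
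\end{abstract}

\section{Introduction}
This section presents the free surface Euler equations, their dimensionless form, and the two models obtained when the surface is replaced by a lid. We then review the known existence times, state our result informally and describe the proof.

\subsection{Formulations of the problem}
\subsubsection{Free surface Euler equations}
An incompressible and inviscid fluid fills the region $-H_0+b(X)<y<\zeta(t,X)$, where $X\in\R^d$ and $d\in\{1,2\}$. We write $u=(u_H,u_V)$ for the horizontal and vertical parts of the velocity, and $\ee$ for the upward unit vector. The velocity, the density $\rho$ and the pressure $P$ satisfy
$$\rho(\partial_tu+u\cdot\nabla u+g\ee)+\nabla P=0,\qquad \dv u=0,\qquad \partial_t\rho+u\cdot\nabla\rho=0 .$$
The bottom is impermeable, the surface moves with the fluid, and $P=0$ on the surface. The flow is not assumed to be irrotational.

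\subsubsection{Dimensionless equations}
Let $L$ be the horizontal scale, and let $a_{surf}$, $a_{bott}$ be the sizes of $\zeta$ and $b$. We set
$$\eps=\frac{a_{surf}}{H_0},\qquad \beta=\frac{a_{bott}}{H_0},\qquad \mu=\frac{H_0^2}{L^2},\qquad \delta=\sqrt\mu,\qquad 0<\eps,\mu\le1 .$$
We measure both $X$ and $y$ in units of $L$, time in units of $L/\sqrt{gH_0}$, and $u$ in units of $\eps\sqrt{gH_0}$. The depth at rest becomes $\delta h$, with $h=1-\beta b$. The dimensionless density is written $\rho=\exp(\eps^2\delta\theta)$, so that buoyancy and advection act on the same time scale. With $D_t=\partial_t+\eps u\cdot\nabla$, the equations read
\begin{equation}\label{euler}
\begin{cases}
\rho\big(D_tu+\frac1{\eps\delta}\ee\big)+\nabla P=0,\quad \dv u=0,\quad D_t\theta=0&\text{in }\Omega_t=\{-\delta h<y<\eps\delta\zeta\},\\
P=0,\quad \delta D_t\zeta=u_V&\text{on }y=\eps\delta\zeta,\\
u_V+\delta u_H\cdot\nabla h=0&\text{on }y=-\delta h.
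\end{cases}
\end{equation}
When $\theta=0$ and $\curl u=0$, these are the gravity Water Waves equations. The bottom is fixed throughout, with
$$h-1\in H^\infty(\R^d),\qquad h\ge h_{\min}>0 .$$
No smallness is assumed on $h-1$.

\subsubsection{Rigid lid and lake equations}
The rigid lid approximation, a standard one in oceanography, removes the surface waves. In the slow time $\tau=\eps t$, it replaces \eqref{euler} by the Euler--Boussinesq equations in the fixed domain $\Omega=\{-\delta h<y<0\}$:
\begin{equation}\label{RL}
\partial_\tau v+v\cdot\nabla v+\vartheta\ee+\nabla\pi=0,\quad \partial_\tau\vartheta+v\cdot\nabla\vartheta=0,\quad \dv v=0,\quad v\text{ tangent to }\partial\Omega .
\end{equation}
If $\mu$ is small as well and $d=2$, one formally obtains \cite{CHL} the lake equations on $\R^2$, here with a passive scalar:
\begin{equation}\label{lake}
\partial_\tau V+V\cdot\nabla V+\nabla\pi=0,\qquad \nabla\cdot(hV)=0,\qquad \partial_\tau\Theta+V\cdot\nabla\Theta=0 .
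\end{equation}
To justify either model, one needs solutions of \eqref{euler} for times $t$ of order $1/\eps$ at least.

\subsection{Main result}
For the Water Waves equations, Alvarez-Samaniego and Lannes \cite{AL} obtained an existence time of order $1/\max(\eps,\beta)$, uniformly in $\mu$. For large topography this is only $O(1)$. M\'esognon-Gireau \cite{MG} reached the time $1/\eps$ in the presence of surface tension of size $\mu$. Fradin and Melinand \cite{FM} recently adapted this analysis to the Water Waves equations without surface tension, and we claim no novelty for the time $1/\eps$ in that irrotational setting.

With vorticity, existence uniformly in $\mu$ is due to Castro and Lannes \cite{CL} for a flat bottom, to Melinand \cite{Mel1} with topography, and to Fradin \cite{F} with variable density. For $\beta=O(1)$ the time is again $O(1)$. It is improved in \cite{F} to $\log(1/\eps)$ for well prepared data with $\mu\le\eps$, and the time $1/\eps$ is stated there as an open question.

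The rigid lid limit has been justified for reduced models. Bresch and M\'etivier \cite{BM} derived the lake equations from the Shallow Water equations, Duch\^ene \cite{D} treated two shallow layers, and Melinand \cite{Mel2} treated Boussinesq and Green--Naghdi systems over a flat bottom. For the full equations, \cite{MG2} deals with irrotational flows, for which the limit is zero. Oliver \cite{O} derived the lake equations from the Euler equations with the lid already in place. Our result starts from \eqref{euler}.

\begin{theorem}\label{rough}
Consider initial data for \eqref{euler} in a bounded set of the energy space, and let $\eps$ be small.
\begin{enumerate}
\item The solution exists for a time of order $1/\eps$, uniformly in $\mu$.
\item Let $b$ be compactly supported. If the solution of \eqref{RL} is regular on $[0,T]$, then the solution of \eqref{euler} exists on $[0,T/\eps]$ and its slow part converges to the solution of \eqref{RL} as $\eps\to0$. If $d=2$, this is uniform in $\mu\in(0,1]$.
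\item Let $b$ be compactly supported and $d=2$. For every $T$, the solution exists on $[0,T/\eps]$ if $\eps$ and $\mu$ are small enough, and its slow part converges to the solution of \eqref{lake} as $(\eps,\mu)\to0$.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{th1}, \ref{th2} and \ref{th3}. The proof has three parts.

(i) Space derivatives do not commute with the topography. The method of \cite{MS,BM,MG} is to estimate time derivatives first. Without surface tension, a time derivative is worth one space derivative at frequencies below $1/\delta$, but only half a derivative above. We therefore use the equivalent of $2N$ time derivatives to control $N$ space derivatives, the last $N$ being weighted by powers of $\delta$. This is done on a scalar wave equation for the Rayleigh--Taylor coefficient, to which we apply powers of its own spatial operator. For fixed parameters, energies built on powers of the Dirichlet--Neumann operator go back to Shatah and Zeng \cite{SZ}, and the Rayleigh--Taylor coefficient is used as an unknown in \cite{dP,IPTT}. The uniform div--curl estimates are in the spirit of \cite{CL,Mel1}.

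(ii) The velocity of the waves is a gradient and, up to a small error, a time derivative. A corrector of the type used by Schochet \cite{S} then decouples the slow part from the waves.

(iii) To reach an arbitrary $T$ we must prevent the growth of the waves, which have size one. We show that trapped modes have bounded frequencies, so that the physical energy controls them. At higher frequencies the waves decay in time average, and hence evolve linearly. This uses the RAGE theorem, whose role in singular limits is known from the work of Feireisl \cite{Fe}. We obtain a bound half a derivative below the top norm. This suffices because the estimate in (i) is tame.

\subsection{Notations}
\subsubsection{Operators and quantities}
Functions on $\Omega_t$ are viewed as functions on the strip $\St=\R^d\times(-1,0)$ through
$$y=\delta\sigma(t,X,z),\qquad \sigma=zh+\eps(1+z)\zeta,\qquad J=\partial_z\sigma=h+\eps\zeta .$$
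From now on $\partial_t$ and $\bn=(\overline\partial_1,\dots,\overline\partial_d,0)$ are derivatives at fixed $z$. The operators $\nabla=(\partial_1,\dots,\partial_{d+1})$, $\dv$, $\curl$ and $D_t$ keep their physical meaning. With $\nu=(-\delta\nabla_X\sigma,1)$, we have
\begin{equation}\label{chain}
\partial_y=\frac1{\delta J}\partial_z,\qquad \nabla=\bn+\nu\,\partial_y,\qquad J\dv Y=\bn\cdot(JY)+\delta^{-1}\partial_z(Y\cdot\nu).
\end{equation}
We write $\dot f=D_tf$, $\ul f=f_{|z=0}$, $(\curl Y)_{ij}=\partial_iY_j-\partial_jY_i$ and $\DD Y=(\dv Y,\curl Y)$. Repeated indices are summed from $1$ to $d+1$. We use three boundary operators:
$$\Ta Y=\ul Y_H+\eps\delta\,\ul Y_V\nabla\zeta,\qquad \No Y=\delta^{-1}(Y\cdot\nu)_{|z=0},\qquad \Bo Y=\delta^{-1}(Y\cdot\nu)_{|z=-1}.$$
A subscript $0$, as in $\nabla_0$, $\nu_0$ or $\No_0Y=\ul Y_V/\delta$, means that $\zeta$ is replaced by $0$. Thus $\Omega$ is also identified with $\St$.

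The scalar product of $L^2(\R^d)$ is $(\cdot,\cdot)$, and $\jap{f,g}=\int_\St fg\,h\,dXdz$. Let $\QQ$ be the orthogonal projector, for the latter product, on the square integrable fields of the form $\nabla_0\phi$. Those with $\phi\in H^1(\St)$ are dense among them (truncate the low frequencies of the vertical mean of $\phi$). Hence $\PP=1-\QQ$ projects on the fields that are divergence free in $\Omega$ and tangent to $\partial\Omega$.

The constants in $\lesssim$ and $\approx$, and those called $c$ or $C$, depend only on $h$ and on the regularity indices unless otherwise stated. We write $f*g$ for a sum of products of components of $f$ and $g$, with coefficients whose derivatives of all orders are bounded by such constants. Powers of tensors are understood in this sense.

\subsubsection{The Dirichlet--Neumann problem}
Let $f^\hh$ be the harmonic function in $\Omega_t$ with trace $f$ at the surface and $\Bo\nabla f^\hh=0$. We set $Gf=\No\nabla f^\hh$. This is the operator $\frac1\mu G[\eps\zeta,\beta b]$ of \cite{MG}. It is symmetric, and $(Gf,f)=\int_\St J|\nabla f^\hh|^2$. For $\zeta=0$, we denote its square root by $B=B_\delta$. We also set $B_0=(-\nabla\cdot h\nabla)^{1/2}$.

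\subsubsection{Functional spaces}
Let $\jap\xi=(1+|\xi|^2)^{1/2}$, $\Lambda=\jap{D_X}$ and $\lambda=\jap{D_X}\jap{\delta D_X}^{-1/2}$. On $\R^d$ and on $\St$ we use
$$|f|_{k,l}=|\Lambda^k\jap{\delta D_X}^lf|_{L^2},\quad |f|_k=|f|_{k,0},\qquad \|f\|_k=\|f\|_{H^k(\St)},\quad \nn f_k=\|f\|_k+\delta^{-1}\|\partial_zf\|_{k-1}.$$
The space with norm $|\cdot|_{k,l}$ is $H^{k,l}$. For $l\ge0$ we set $\nn f_{k,l}=\nn f_k+\delta^l\nn f_{k+l}$, and likewise for $\|f\|_{k,l}$. We will often use
$$\delta\jap\xi\le\jap{\delta\xi}\le\jap\xi,\qquad \jap{\delta\xi}\approx1+\delta\jap\xi,\qquad 1+\delta\lambda(\xi)\approx\jap{\delta\xi}^{1/2}.$$
In particular, \emph{a linear estimate that holds at the levels $k$ and $k+l$ holds at the level $k$ with all second indices increased by $l$}. For $l\ge0$, add the two estimates with weights $1$ and $\delta^l$. For $l<0$ and a linear operator on $\R^d$, split its argument at frequency $1/\delta$. For instance, if $s>d/2$, then $H^s$ acts by multiplication on $H^{k,l}$ when $|k|,|k+l|\le s$. Similarly, for $k,l\ge0$,
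\begin{equation}\label{tame}
|fg|_{k,l}\lesssim|f|_{L^\infty}|g|_{k,l}+|g|_{L^\infty}|f|_{k,l}.
\end{equation}

\section{Main result}
We define the energy in \S\ref{s21} and recall the local theory in \S\ref{s22}. The two main theorems are stated in \S\ref{s23} and proved in \S\ref{s24} and \S\ref{s25}. The lake equations are treated in \S\ref{s26}. The linear estimates that we need are proved in Appendix \ref{appA}.

\subsection{The energy space}\label{s21}
Fix an integer $N\ge6$, and set
$$\M_k=1+|\zeta|_k+\nn u_k+\nn\theta_k,\qquad \W_k=|\zeta|_k+|\dot\zeta|_{k-1,1/2},\qquad E_w=|\zeta|_0^2+\jap{\QQ u,\QQ u}.$$
When $\eps|\zeta|_N$ is small, $\nn u_N\approx\|u\|_N+\|\curl u\|_{N-1}$ by \eqref{alg}. A bound on $\M_N$ thus allows all components of the vorticity to have size one, as in \cite{CL,Mel1,F}. The quantities $\W_k$ and $E_w$ measure the surface waves. They are not assumed to be small.

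We call \emph{admissible} the data $(\zeta^0,u^0,\theta^0)\in H^\infty$ such that $\dv u^0=0$ and $\Bo u^0=0$. A solution is \emph{smooth} if it is smooth in time with values in $H^\infty$. All our bounds depend on the data only through $\M_N(0)$.

\subsection{The Rayleigh--Taylor condition}\label{s22}
The dynamic pressure $p=P+y/(\eps\delta)$ satisfies
\begin{equation}\label{mom}
\rho\dot u+\nabla p+\frac{\rho-1}{\eps\delta}\,\ee=0,\qquad \ul p=\zeta .
\end{equation}
At each time, $p$ and $\dot u$ are determined by $(\zeta,u,\theta)$ through an elliptic problem. The same is therefore true of the Rayleigh--Taylor coefficient
$$a=-\eps\delta\,\ul{\rho^{-1}\partial_yP}=1+\eps\delta\,\ul{\dot u}_V .$$
We use the following consequence of \cite[Theorem 1]{F}, for fixed values of the parameters only.

\begin{theorem}[Fradin]\label{local}
Let $k\ge4$ be an integer. Consider data in $H^{k+1}$ with $\dv u^0=0$ and $\Bo u^0=0$, for which $J$ and $a$ have positive lower bounds. Then \eqref{euler} has a unique solution in $C([0,t_0];H^k)$, where $t_0>0$ depends only on $\eps,\mu,h,k$, on these lower bounds and on the $H^{k+1}$ norm of the data.
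\end{theorem}

Take $k=N-1$. We check in Appendix \ref{appB} that, for admissible data, this solution is smooth as long as $J$ and $a$ keep positive lower bounds. Both are continuous in time with values in $L^\infty$. Hence \emph{a smooth solution can be continued as long as $\M_N$ is bounded and $J$, $a$ are bounded away from zero}.

\subsection{Statement of the results}\label{s23}
\begin{theorem}\label{th1}
There exist $c_0,C_0>0$, depending only on $h$ and $N$, with the following property. Let $\eps,\mu\in(0,1]$, and consider admissible data with $\M_N(0)\le K\le c_0/\eps$. Then \eqref{euler} has a unique smooth solution on $[0,c_0/(\eps K)]$, and $\M_N\le C_0K$ on this interval.
\end{theorem}

In the second result it is convenient to allow approximate solutions of \eqref{RL}.

\begin{definition}
Given admissible data, an \emph{$(r,K)$ rigid lid flow} on $[0,T]$ is a pair $(v,\vartheta)$, Lipschitz in $\tau$ with values in $L^2(\St)$, such that $v=\PP v$, $\nn{(v,\vartheta)}_N\le K$ and
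\begin{gather*}
\|\partial_\tau v+\PP(v\cdot\nabla_0v+\vartheta\ee)\|_0+\|\partial_\tau\vartheta+v\cdot\nabla_0\vartheta\|_0\le r,\\
\|v(0)-\PP u^0\|_0+\|\vartheta(0)-\theta^0\|_0\le r .
\end{gather*}
\end{definition}

For $r=0$, this is the solution of \eqref{RL} with data $(\PP u^0,\theta^0)$. We set
$$r_\eps=\eps^{1/2}\quad\text{if }d=1,\qquad r_\eps=\eps(1+|\log\eps|)^{1/2}\quad\text{if }d=2 .$$

\begin{theorem}\label{th2}
Assume that $h-1$ is compactly supported. Let $I=(0,1]$ if $d=2$, and $I=[\mu_0,1]$ with $\mu_0>0$ if $d=1$. For all $K,T>0$ there exist $\eps_0,K_*>0$ such that the following holds for all $\mu\in I$ and all $\eps,r\le\eps_0$. Consider admissible data with $\M_N(0)\le K$ that have an $(r,K)$ rigid lid flow $(v,\vartheta)$ on $[0,T]$. Then \eqref{euler} has a unique smooth solution on $[0,T/\eps]$. On this interval $\M_N\le K_*$, and
\begin{equation}\label{error}
\|\PP u(t)-v(\eps t)\|_0+\|\theta(t)-\vartheta(\eps t)\|_0+|E_w(t)-E_w(0)|+\Big\|\eps\!\int_0^t\QQ u\Big\|_{L^\infty}\le K_*(r+r_\eps).
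\end{equation}
\end{theorem}

Thus the waves keep their energy and disappear only in time average. In particular, $\PP u$ cannot be replaced by $u$ in \eqref{error} unless $E_w(0)$ is small.

\begin{remark}
(a) On the interval of Theorem \ref{th1}, the estimate \eqref{error} needs neither the compact support nor the restriction on $\mu$ (Proposition \ref{slow}).

(b) The existence of a regular rigid lid flow on $[0,T]$ is also necessary for uniform bounds on $[0,T/\eps]$ (Remark \ref{converse}).

(c) If $\theta^0=0$ and $\curl u^0=0$, then $\PP u^0=O(\eps)$ and we can take $(v,\vartheta)=0$. So for $d=2$, the lifespan of gravity Water Waves multiplied by $\eps$ tends to infinity as $\eps\to0$, uniformly in $\mu\in(0,1]$.

(d) The number $\eps_0$ comes from a compactness argument and is not explicit. The restriction on $\mu$ for $d=1$ reflects the absence of dispersion in the one dimensional Shallow Water equations. Since $\theta$ decays at infinity, a background stratification is not covered.
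\end{remark}

\subsection{Proof of Theorem \ref{th1}}\label{s24}
The theorem follows from a tame estimate, in which the growth rate carries a factor $\eps$ whatever the size of the topography.

\begin{proposition}\label{key}
There is $c>0$ such that, for any smooth solution with $\eps\M_N\le c$ on $[0,t]$, one has $J\ge h_{\min}/2$, $a\ge1/2$, $\nn{\dot u}_{N-1}+\W_N\lesssim\M_N$, and
\begin{gather}
|\zeta(t)|_0+\|(u,\theta)(t)\|_0\le C\M_N(0)(1+\eps t),\label{k0}\\
\M_N(t)\le C\M_N(0)\exp\Big(C\eps\int_0^t\big(\M_{N-1/2}+\eps\M_N^2\big)\Big).\label{k1}
\end{gather}
If moreover $1+|\zeta|_{N-1/2}+\|(u,\theta)\|_{N-1/2}\le A$ on $[0,t]$, then
\begin{equation}\label{k2}
\M_{N-1/2}(t)\le C(\M_N(0)+A)e^{CA\eps t}.
\end{equation}
\end{proposition}

The triple $(\eps\zeta,\eps u,\eps^2\theta)$ solves \eqref{euler} with $\eps=1$. \emph{In the next three lemmas we work with this triple, and rename it $(\zeta,u,\theta)$.} With $M(t)=\eps\M_N(t)\le c$, we then have
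\begin{equation}\label{Mm}
|\zeta|_N+\nn u_N\le M,\qquad \nn\theta_N\le M^2,\qquad\text{and we set}\quad m=|\zeta|_{N-1/2}+\nn u_{N-1/2}+M^2 .
\end{equation}
We first write div--curl systems for $\dot u$, $\ddot u$ and $\dddot u$. Let
$$\Gamma=\ee+\delta\dot u,\qquad q=\ddot\zeta+\tfrac12|\ul{\dot u}|^2=\No_0\dot u+\tfrac12|\ul{\dot u}|^2=\frac{|\ul\Gamma|^2-1}{2\delta^2}.$$
Since $\Gamma=-\delta\nabla P/\rho$, the function $q$ is a renormalized Rayleigh--Taylor coefficient.

\begin{lemma}\label{ident}
In the fluid,
\begin{align*}
\DD\dot u&=(\nabla u)^2+\nabla\theta*\Gamma,\\
\DD\ddot u&=\nabla u*\nabla\dot u+(\nabla u)^3+\nabla\theta*(\nabla u*\Gamma+\delta\ddot u),\\
\DD\dddot u&=\nabla u*\nabla\ddot u+(\nabla\dot u)^2+(\nabla u)^2*\nabla\dot u+(\nabla u)^4\\
&\qquad+\nabla\theta*\big((\nabla\dot u+(\nabla u)^2)*\Gamma+\delta\nabla u*\ddot u+\delta\dddot u\big).
\end{align*}
At the bottom,
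$$\Bo\dot u=u^2,\qquad \Bo\ddot u=u*\dot u+u^3,\qquad \Bo\dddot u=u*\ddot u+\dot u^2+u^2*\dot u+u^4 .$$
At the surface,
\begin{gather}
\Ta\dot u=-\nabla\zeta,\qquad \Ta\ddot u=-\nabla\dot\zeta-\ul{\dot u}_j\nabla\ul u_j,\qquad \Ta\dddot u=-\nabla q-2\ul{\ddot u}_j\nabla\ul u_j,\label{tang}\\
\dot q=a\No\ddot u,\qquad \ddot q=a\No\dddot u+|\ul{\ddot u}|^2.\label{qdot}
\end{gather}
\end{lemma}

\begin{proof}
The rule $D_t\partial_if=\partial_i\dot f-\partial_iu\cdot\nabla f$ and the tangency of $D_t$ to the bottom give
\begin{equation}\label{comm}
\DD\dot Y=D_t\DD Y+\nabla u*\nabla Y,\qquad \Bo\dot Y=D_t\Bo Y-\nabla^2h(u_H,Y_H).
\end{equation}
We have $\dv u=0$ and $\Bo u=0$. Also $\curl(\rho\Gamma)=0$, that is, $\curl\dot u=-\nabla\theta\wedge\Gamma$. This gives $\DD\dot u$ and $\Bo\dot u$. The formulas for $\ddot u$ and $\dddot u$ follow from \eqref{comm} and $\dot\theta=0$.

For $\R^d$-valued functions on the surface, let $\mathcal L\alpha=\dot\alpha+\sum_{j\le d}\alpha_j\nabla\ul u_j$. Then $\mathcal L(f\nabla g)=\dot f\nabla g+f\nabla\dot g$. With $\mathbf x=(X,\delta\zeta)$ we have $\Ta Y=\ul Y_j\nabla\mathbf x_j$ and $\dot{\mathbf x}=\ul u$. Therefore
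\begin{equation}\label{lie}
\mathcal L\Ta Y=\Ta\dot Y+\ul Y_j\nabla\ul u_j .
\end{equation}
As $\ul P=0$, we have $\ul\Gamma=a\ul\nu$, which is the first identity of \eqref{tang}. Applying $\mathcal L$ twice gives the other two. Finally $\dot q=\delta^{-1}\ul\Gamma\cdot\ul{\ddot u}$, and \eqref{qdot} follows from this formula and its material derivative.
\end{proof}

Next we show that $q$ solves a wave equation and controls the surface. Let $\mathcal Q=|q|_{N-2,1}+|\dot q|_{N-3,3/2}$.

\begin{lemma}\label{wave}
One has $\nn{\dot u}_{N-1}+|a-1|_{N-1}+\W_N+\mathcal Q\lesssim M$ and $|\dot a|_{N-2}\lesssim m$. Moreover,
\begin{gather}
\ddot q+aGq=F,\qquad |F|_{N-3,3/2}\lesssim mM,\label{waveq}\\
\W_N\lesssim\mathcal Q+|\zeta|_2+|\dot\zeta|_2+M^2,\qquad |q|_0\lesssim|\zeta|_2+M^2.\label{recover}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Control of $\dot u$ and $\ddot u$.} Since $\dot\zeta=\No_0u$, \eqref{dc1} gives $|\dot\zeta|_{k-1,1/2}\lesssim\nn u_k$ for $1\le k\le N$. In particular $\W_N\lesssim M$. Apply \eqref{dc2} to $\dot u$. The data $(\nabla u)^2$, $\nabla\theta*\ee$ and $u^2$ are $O(M^2)$ in $H^{N-1}$, and the term $\delta\nabla\theta*\dot u$ is absorbed. Hence
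\begin{equation}\label{u1}
\nn{\dot u}_k\lesssim|\zeta|_{k+1,-1/2}+M^2\quad(1\le k\le N-\tfrac12),\qquad \mathcal D_{N-1/2}(\dot u)\lesssim M^2,
\end{equation}
where $\mathcal D_k$ is defined in Proposition \ref{divcurl}. Thus $\nn{\dot u}_{N-1}\lesssim M$. It follows that the products in the system for $\ddot u$ are $O(M^2)$ in $H^{N-2}(\St)$ and in $H^{N-3/2}(\R^d)$, except for $\delta\nabla\theta*\ddot u$, which is absorbed. Hence
\begin{equation}\label{u2}
\nn{\ddot u}_k\lesssim|\dot\zeta|_{k+1,-1/2}+M^2\quad(1\le k\le N-1),\qquad \mathcal D_{N-1}(\ddot u)\lesssim M^2 .
\end{equation}
From \eqref{u1} and \eqref{u2} we get
\begin{equation}\label{u12}
\nn{\dot u}_{N-1,1/2}+\nn{\ddot u}_{N-2,1}\lesssim M,\qquad \nn{\dot u}_3+\nn{\ddot u}_2+\delta\nn{\ddot u}_{N-3/2}\lesssim m .
\end{equation}
By \eqref{trace}, the traces of $\dot u$ and $\ddot u$ on both boundaries are $O(M)$ in $H^{N-1}$ and $H^{N-2,1/2}$ respectively. They are $O(m)$ in $L^\infty$. The bounds on $a-1=\delta\ul{\dot u}_V$ and $\dot a=\delta\ul{\ddot u}_V$ follow from \eqref{u12} in the same way. Then \eqref{dc1} and \eqref{qdot} give $\mathcal Q\lesssim M$, and \eqref{dc1} with $k=1$ gives the bound on $|q|_0$.

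\emph{Control of $\W_N$.} We use successively \eqref{tang} with \eqref{dc1}, and then \eqref{dc3}:
\begin{align*}
|\nabla\zeta|_{N-1}+|\nabla\dot\zeta|_{N-2,1/2}&\lesssim\nn{\dot u}_{N-1,1/2}+\nn{\ddot u}_{N-2,1}+M^2\\
&\lesssim|\No_0\dot u|_{N-2,1}+|\No\ddot u|_{N-3,3/2}+\|\dot u\|_0+\|\ddot u\|_0+M^2 .
\end{align*}
Here $\No_0\dot u=q-\frac12|\ul{\dot u}|^2$ and $\No\ddot u=\dot q/a$. The $L^2$ norms are bounded by \eqref{u1} and \eqref{u2} with $k=1$. This proves \eqref{recover}.

\emph{Control of $F$.} Let $Y=\dddot u+\nabla q^\hh$. By Lemma \ref{ident}, the equation in \eqref{waveq} holds with $F=a\No Y+|\ul{\ddot u}|^2$, and
$$\DD Y=\DD\dddot u,\qquad \Bo Y=\Bo\dddot u,\qquad \Ta Y=-2\ul{\ddot u}_j\nabla\ul u_j .$$
By \eqref{u12} and \eqref{tame}, each of the following quadratic terms is $O(mM)$:
\begin{align*}
\|\nabla u*\nabla\ddot u\|_{N-3,1}+\|(\nabla\dot u)^2\|_{N-2}&\lesssim\|\nabla u\|_{N-2}\nn{\ddot u}_{N-2,1}+\|\nabla\dot u\|_{L^\infty}\nn{\dot u}_{N-1},\\
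|u*\ddot u|_{N-3,3/2}+|\dot u^2|_{N-3/2}&\lesssim|u|_{N-3/2}|\ddot u|_{N-2,1/2}+|\dot u|_{L^\infty}|\dot u|_{N-3/2}\qquad(z=-1),\\
|\Ta Y|_{N-2,1/2}+\big||\ul{\ddot u}|^2\big|_{N-2,1/2}&\lesssim|(\ul{\ddot u},\nabla\ul u)|_{L^\infty}|(\ul{\ddot u},\nabla\ul u)|_{N-2,1/2}.
\end{align*}
Since $\nn{\nabla q^\hh}_{N-3,1}\lesssim\mathcal Q$ by \eqref{dc2}, we have $\|\delta\nabla\theta*\dddot u\|_{N-3,1}\lesssim M^2(\nn Y_{N-2,1}+M)$. All the other terms are $O(M^3)$ in $H^{N-2}(\St)$ or in $H^{N-3/2}(\R^d)$, and $M^3\le mM$. So \eqref{dc2} gives $\nn Y_{N-2,1}\lesssim mM$. Then \eqref{dc1} gives $|\No Y|_{N-3,3/2}\lesssim mM$.
\end{proof}

We now construct the energy. It is built with the operator $aG$ itself, so that the only commutator is with $D_t$. That commutator vanishes at rest for any bottom.

\begin{lemma}\label{energy}
There is a function $\mathcal E(t)\ge0$ such that
$$\mathcal E\lesssim M^2,\qquad \Big|\frac{d\mathcal E}{dt}\Big|\lesssim mM^2,\qquad \W_N\lesssim\mathcal E^{1/2}+|\zeta|_0+\|u\|_0+M^2 .$$
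\end{lemma}

\begin{proof}
Let $f_0=q$, $f_1=\dot q$ and $f_{i+2}=-aGf_i$. Then $\dot f_i=f_{i+1}+R_i$, where
$$R_0=0,\qquad R_1=F,\qquad R_{i+2}=-aGR_i-\dot aGf_i-a[D_t,G]f_i .$$
With $\alpha_j=\delta^{\max(j-N+3,0)}$, define
$$\mathcal E=\sum_{j=0}^{2N-3}\alpha_j^2E_j,\qquad E_j=(a^{-1}f_{j+1},f_{j+1})+(Gf_j,f_j).$$

\emph{The weights.} For $0\le i\le2N-2$, consider the Fourier multiplier $\varpi_i=\sum_{j=i-1}^{2N-3}\alpha_j\lambda^{j+1-i}$. For $i\le2N-4$ we have
\begin{equation}\label{rec}
\varpi_i=\alpha_{i-1}+\alpha_i\lambda+\lambda^2\varpi_{i+2}.
\end{equation}
Since $\lambda\ge1$ and $1+\delta\lambda\approx\jap{\delta\xi}^{1/2}$,
$$\varpi_i\approx\jap\xi^{N-2-i}\jap{\delta\xi}^{1+i/2}\quad(i\le N-2),\qquad \varpi_i\approx\delta^{i-N+2}\jap{\delta\xi}^{N-1-i/2}\quad(i\ge N-2).$$
In particular $\mathcal Q\approx|\varpi_0f_0|_0+|\varpi_1f_1|_0$. For $i\ge2$, $\varpi_i$ is equivalent to a constant multiple of the weight of Proposition \ref{DN}, with $k=\max(N-1-i,1)$ and $k+l=N-\frac{i+1}2\in[\frac12,N-\frac32]$. On the corresponding space, multiplication by $a^{\pm1}$ is bounded, and multiplication by $\dot a$ has norm $O(m)$. As $\lambda^2\varpi_{i+2}\le\varpi_i$, Proposition \ref{DN} and Lemma \ref{wave} give by induction
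\begin{equation}\label{fi}
|\varpi_if_i|_0\lesssim M,\qquad |\varpi_iR_i|_0\lesssim mM\qquad(0\le i\le2N-2).
\end{equation}
Note also that $\alpha_j\le\varpi_{j+1}$ and $\alpha_j\lambda\le\varpi_j$. Hence $\mathcal E\lesssim M^2$.

\emph{Control of $d\mathcal E/dt$.} Let $\mathsf d=\nabla\cdot\ul u_H$, so that $|\mathsf d|_2\lesssim m$ and $\frac d{dt}\int g=\int(\dot g+\mathsf dg)$. The two terms $\pm2(Gf_j,f_{j+1})$ cancel, and
\begin{align*}
\frac{dE_j}{dt}={}&2(a^{-1}f_{j+1},R_{j+1})+2(Gf_j,R_j)+\Big(\big(\tfrac{\mathsf d}a-\tfrac{\dot a}{a^2}\big)f_{j+1},f_{j+1}\Big)\\
&+([D_t,G]f_j,f_j)+(Gf_j,\mathsf df_j).
\end{align*}
By Proposition \ref{DN} with $k=l=0$, this is bounded by a constant times
$$|f_{j+1}|_0|R_{j+1}|_0+|\lambda f_j|_0|\lambda R_j|_0+m\big(|f_{j+1}|_0^2+|\lambda f_j|_0^2\big).$$
After multiplication by $\alpha_j^2$, this is $O(mM^2)$ by \eqref{fi}.

\emph{Coercivity.} The sequence $\alpha_j$ is nonincreasing, and $|\lambda f|_0^2\lesssim(Gf,f)+|f|_0^2$. So $\alpha_{i-1}|f_i|_0$ for $i\le2N-2$, and $\alpha_i|\lambda f_i|_0$ for $i\le2N-3$, are $O(\mathcal E^{1/2}+|q|_0)$. This bounds $|\varpi_if_i|_0$ for $i=2N-2$ and $i=2N-3$. For smaller $i$, Proposition \ref{DN} gives
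$$|\lambda^2\varpi_{i+2}f_i|_0\lesssim|\varpi_{i+2}f_{i+2}|_0+|\varpi_{i+2}f_i|_0 .$$
The last term is harmless, because $\varpi_{i+2}\le\kappa\lambda^2\varpi_{i+2}+C_\kappa\alpha_{i-1}$ for every $\kappa>0$. By \eqref{rec} and downward induction, $\mathcal Q\lesssim\mathcal E^{1/2}+|q|_0$. We insert this in \eqref{recover} and use
$$|\zeta|_2+|\dot\zeta|_2\le\kappa\W_N+C_\kappa(|\zeta|_0+|\dot\zeta|_{-1}).$$
Finally, \eqref{chain} gives
\begin{equation}\label{mass}
\partial_t\zeta=-\nabla\cdot\mathbf Q,\qquad \mathbf Q=\int_{-1}^0Ju_H\,dz,
\end{equation}
so that $|\dot\zeta|_{-1}\lesssim\|u\|_0+M^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We return to the original unknowns, for which \eqref{mass} is unchanged. The first assertions follow from the smallness of $\eps|\zeta|_N$ and from Lemma \ref{wave}. The integral $\int_\St\theta^2J$ is conserved, and \eqref{mom} gives
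\begin{equation}\label{Etot}
\frac d{dt}\Big(\int_\St\rho|u|^2J+|\zeta|_0^2\Big)=-2\int_\St\frac{\rho-1}{\eps\delta}\,u_VJ .
\end{equation}
Since $|\rho-1|\lesssim\eps^2\delta|\theta|$, this proves \eqref{k0}.

It remains to estimate $Z=(\omega,\nabla\theta)$, where $\omega=\curl u$. By \eqref{chain} and \eqref{mass},
$$D_t=\partial_t+\eps\,\mathcal U\cdot\nabla_{X,z},\qquad \mathcal U=\Big(u_H,\ \frac1J\Big[(1+z)\nabla\cdot\mathbf Q-\int_{-1}^z\bn\cdot(Ju)\Big]\Big).$$
The field $\mathcal U$ is tangent to $\partial\St$, and $\|\mathcal U\|_{k-1}\lesssim\|u\|_k$ for $1\le k\le N$. We have $D_tZ=\eps\Sigma$, where $\Sigma$ is given by
\begin{equation}\label{vort}
\begin{aligned}
D_t\omega_{ij}&=-\eps\big(\partial_iu\cdot\nabla u_j-\partial_ju\cdot\nabla u_i\big)-\eps\big(\nabla\theta\wedge(\ee+\eps\delta\dot u)\big)_{ij},\\
D_t\partial_i\theta&=-\eps\,\partial_iu\cdot\nabla\theta .
\end{aligned}
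\end{equation}
Thus $\|\Sigma\|_{N-1}\lesssim\M_{N-1/2}\M_N$. The $W^{1,\infty}(\St)$ norms of $\mathcal U$ and $Z$ are $O(\M_{N-1/2})$. The usual energy estimate for transport equations then gives $\frac d{dt}\|Z\|_{N-1}^2\lesssim\eps\M_{N-1/2}\M_N^2$. On the other hand, \eqref{dc3} with $\No_0$ and $k=N$ gives
$$\M_N\lesssim1+\W_N+\|Z\|_{N-1}+\|(u,\theta)\|_0 .$$
Combining these facts with Lemma \ref{energy} and \eqref{Etot}, we find
$$\M_N(t)^2\lesssim\M_N(0)^2+\eps^2\M_N(t)^4+\eps\int_0^t\big(\M_{N-1/2}+\eps\M_N^2\big)\M_N^2 .$$
The second term on the right is absorbed, and Gronwall's lemma gives \eqref{k1}.

For \eqref{k2}, we observe that no product in \eqref{vort} contains two vertical derivatives. Indeed $\nu\cdot\partial_yu=-\bn\cdot u$, so that
$$\partial_iu\cdot\nabla f=\partial_iu\cdot\bn f+\big(\nu\cdot\overline\partial_iu-\nu_i\bn\cdot u\big)\partial_yf\qquad(\overline\partial_{d+1}=0).$$
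Hence $\|\Sigma\|_{N-3/2}\lesssim A\M_{N-1/2}$. By \eqref{alg}, $\M_{N-1/2}\lesssim A+\|Z\|_{N-3/2}$. Extend $\mathcal U$, $\Sigma$ and $Z(0)$ to $\R^{d+1}$ by a bounded linear extension operator, and solve the transport equation there. The solution $\widetilde Z$ extends $Z$, because the flow preserves $\St$. Since $N-\frac32>\frac{d+1}2+1$, we have $\frac d{dt}\|\widetilde Z\|_{N-3/2}\lesssim\eps A(A+\|\widetilde Z\|_{N-3/2})$. This proves \eqref{k2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The estimate \eqref{u1} only uses the elliptic problem for $\dot u$ at a fixed time. It therefore applies to the data, and $a\ge1/2$ initially if $c_0$ is small. So a smooth solution exists for a short time. Let $C_0=4C$, where $C\ge1$ is the constant of \eqref{k1}. Suppose that $\M_N\le C_0K$ on $[0,t]$, with $t\le c_0/(\eps K)$. For $c_0$ small, Proposition \ref{key} applies and the exponential in \eqref{k1} is at most $2$. Hence $\M_N\le C_0K/2$ on $[0,t]$. We conclude by continuity and by the continuation criterion of \S\ref{s22}.
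\end{proof}

\subsection{Proof of Theorem \ref{th2}}\label{s25}
We consider a smooth solution such that
\begin{equation}\label{boot}
\M_N\le K'\le c/\eps\quad\text{on }[0,t_1],\qquad t_1\le T/\eps .
\end{equation}
In this subsection the constants in $O(\cdot)$ may depend on $K'$ and $T$, but not on $\eps$, $\mu$ or $r$. For functions, $O(\cdot)$ refers to the $L^2$ norm unless another norm is named. We begin with the slow part.

\begin{proposition}\label{slow}
Let $d\in\{1,2\}$ and $\mu\in(0,1]$. Assume \eqref{boot}, and let $(v,\vartheta)$ be an $(r,K')$ rigid lid flow on $[0,\eps t_1]$. Then the left-hand side of \eqref{error} is $O(r+r_\eps)$ on $[0,t_1]$.
\end{proposition}

\begin{proof}
\emph{The equations in the fixed domain.} Let $\varphi=\delta(1+z)\zeta$ and $w=u-\partial_t\varphi\,\ee$. The chain rule gives
$$D_t=\partial_t+\eps w\cdot\nabla,\qquad \nabla_0f=\nabla f+\eps\,\partial_yf\,\nabla_0\varphi .$$
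The fields $\nabla_0\varphi$, $\nabla_0\partial_t\varphi$ and $\partial_tu$ are bounded in $H^{N-2}(\St)$. So \eqref{mom} becomes
\begin{equation}\label{mom0}
\partial_tu+\nabla_0p+\eps\theta\ee=-\eps\big(w\cdot\nabla_0u+\partial_tu_V\nabla_0\varphi\big)+O(\eps^2).
\end{equation}
With the convention $(w\cdot\omega)_j=w_i\omega_{ij}$, the expression in parentheses equals
$$\partial_t(u_V\nabla_0\varphi)+w\cdot\curl_0u+\nabla_0\big(\tfrac12|u|^2-u_V\partial_t\varphi\big).$$
Let $U=\PP u$. Then $\curl_0U=\curl_0u=\omega+O(\eps)$, and we obtain
\begin{equation}\label{proj}
\partial_t\big(U+\eps\PP(u_V\nabla_0\varphi)\big)+\eps\PP(w\cdot\omega+\theta\ee)=O(\eps^2),\qquad \partial_t\theta+\eps w\cdot\nabla\theta=0 .
\end{equation}

\emph{The wave velocity is almost a time derivative.} We claim that
\begin{equation}\label{Xi}
\QQ u=\partial_t\Xi+\varrho,\qquad \eps\|\Xi\|_{W^{1,\infty}(\St)}+\eps\|\Xi_V\|_0+\|\varrho\|_{L^\infty}+\|\varrho_V\|_0=O(r_\eps).
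\end{equation}
Define a field $\hat u$, and for $\mathbf q:\R^d\to\R^d$ a field $\mathcal R\mathbf q$, by
$$\hat u_H=\frac Jhu_H,\quad \hat u\cdot\nu_0=u\cdot\nu,\qquad (\mathcal R\mathbf q)_H=\frac{\mathbf q}h,\quad \mathcal R\mathbf q\cdot\nu_0=-\delta(1+z)\nabla\cdot\mathbf q .$$
By \eqref{chain}, both are divergence free in $\Omega$ and tangent to the bottom. Moreover $\No_0\hat u=\partial_t\zeta$, $\No_0\mathcal R\mathbf q=-\nabla\cdot\mathbf q$, and $\|\hat u-u\|_{N-1}=O(\eps)$. By \eqref{mass},
$$\nabla\Delta^{-1}\nabla\cdot\mathbf Q=\partial_t\mathbf q_1+\mathbf q_2,\qquad \mathbf q_1=-\mathbf 1_{|D_X|>\eps}\nabla\Delta^{-1}\zeta,\quad \mathbf q_2=\mathbf 1_{|D_X|\le\eps}\nabla\Delta^{-1}\nabla\cdot\mathbf Q .$$
So $\hat u-\mathcal R(\partial_t\mathbf q_1+\mathbf q_2)$ is in the range of $\PP$. We take $\Xi=\QQ\mathcal R\mathbf q_1$ and $\varrho=\QQ\mathcal R\mathbf q_2+\QQ(u-\hat u)$.

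Let $|\mathbf q|_*=|\mathbf q|_{L^\infty}+|\nabla\mathbf q|_3$. The Cauchy--Schwarz inequality in Fourier variables gives $\eps|\mathbf q_1|_*=O(r_\eps)$ and $|\mathbf q_2|_*=O(\eps^{d/2})$. Since $h-1\in H^\infty$, we have $\|\mathcal R\mathbf q-(\mathbf q,0)\|_3\lesssim|\mathbf q|_*$. If $\mathbf q$ is a gradient, then $(\mathbf q,0)$ is fixed by $\QQ$, and Lemma \ref{leray} gives $\|\QQ\mathcal R\mathbf q-(\mathbf q,0)\|_3\lesssim|\mathbf q|_*$. As $H^3(\St)\subset W^{1,\infty}$, this proves \eqref{Xi}.

\emph{The corrector.} With $\eta=\Xi-\varphi\ee$ we have $w=U+\partial_t\eta+\varrho$. Set
$$\widetilde U=U+\eps\PP(u_V\nabla_0\varphi+\eta\cdot\omega),\qquad \widetilde\theta=\theta+\eps\,\eta\cdot\nabla\theta .$$
By \eqref{Xi} and Lemma \ref{leray}, $\widetilde U-U$ and $\widetilde\theta-\theta$ are $O(r_\eps)$ in $H^1(\St)$. By \eqref{vort}, $\partial_t(\omega,\nabla\theta)=O(\eps)$. Also, $U\cdot\nabla_0$ is a vector field on $\St$ with bounded coefficients, because $\delta^{-1}U\cdot\nu_0=-\int_{-1}^z\bn\cdot(hU)$. Since $\PP(U\cdot\curl_0U)=\PP(U\cdot\nabla_0U)$, \eqref{proj} gives, with $\tau=\eps t$,
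\begin{equation}\label{corr}
\partial_\tau\widetilde U+\PP(U\cdot\nabla_0\widetilde U+\widetilde\theta\ee)=O(r_\eps),\qquad \partial_\tau\widetilde\theta+U\cdot\nabla_0\widetilde\theta=O(r_\eps).
\end{equation}
Subtract the equations for $(v,\vartheta)$. The operator $U\cdot\nabla_0$ is skew-symmetric, and $\nabla_0(v,\vartheta)$ is bounded. Hence the norm $n(\tau)$ of $(\widetilde U-v,\widetilde\theta-\vartheta)$ for the product $\jap{\cdot,\cdot}$ satisfies $n'=O(n+r+r_\eps)$, with $n(0)=O(r+r_\eps)$. This bounds the first two terms of \eqref{error}. The last term is bounded by \eqref{Xi}.

\emph{The wave energy.} The quantity differentiated in \eqref{Etot} is $E_w+\jap{U,U}+O(\eps)$. Its derivative is
$$-2\eps\jap{\theta,U_V+\partial_t\Xi_V+\varrho_V}+O(\eps^2).$$
We integrate in time, by parts in the term containing $\Xi_V$, and use \eqref{Xi} and $\partial_t\theta=O(\eps)$. The variation of $E_w+\jap{U,U}$ on $[0,t]$ is then $-2\int_0^{\eps t}\jap{\vartheta,v_V}\,d\tau+O(r+r_\eps)$. Up to $O(r+r_\eps)$, this is also the variation of $\jap{v,v}$, and hence that of $\jap{U,U}$. So the variation of $E_w$ is $O(r+r_\eps)$.
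\end{proof}

\begin{remark}\label{converse}
Fix $\mu$, and suppose that $\M_N\le K'$ on $[0,T/\eps]$ along a sequence $\eps\to0$. By \eqref{corr}, Lemma \ref{leray} and Ascoli's theorem, a subsequence of $(\PP u,\theta)$ converges locally to a solution of \eqref{RL} on $[0,T]$, with $\nn{(v,\vartheta)}_N\lesssim K'$. This is the converse of Theorem \ref{th2}. Together with Theorem \ref{th1} for data $(0,v^0,\vartheta^0)$, it also shows that \eqref{RL} is locally solvable, uniformly in $\mu$.
\end{remark}

We turn to the waves. For $\chi\in C_c^\infty((0,\infty))$ with values in $[0,1]$, set
\begin{equation}\label{defA}
\mathcal A_\chi(\delta,S)=\sup_{|g|_0\le1}\frac1S\int_0^S\big|\nabla e^{itB_\delta}\chi(B_\delta)g\big|_{L^\infty}\,dt .
\end{equation}

\begin{lemma}\label{linear}
Assume \eqref{boot}, and let $\Psi=\dot\zeta+iB\zeta$. On $[0,t_1]$ one has
\begin{gather*}
|\jap B^{-1}\Psi|_0\le C(|\zeta|_0+\|u\|_0)+O(\eps),\\
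\big|\chi(B)\big(\Psi(t)-e^{itB}\Psi(0)\big)\big|_0\le C(K',T,\chi)\big(\eps+\mathcal A_\chi(\delta,T/\eps)\big).
\end{gather*}
\end{lemma}

\begin{proof}
We may replace $\dot\zeta$ by $\partial_t\zeta$, at the cost of $O(\eps)$. In this proof $f^\hh$ is the harmonic extension to $\Omega$. We have $(\partial_t\zeta,f)=\jap{\hat u,\nabla_0f^\hh}$ and $\|\nabla_0f^\hh\|_0\approx|Bf|_0$, which gives the first bound. Next, $\jap{\nabla_0p,\nabla_0f^\hh}=(\zeta,B^2f)$, and $(\hat u-u)/\eps$ is bilinear in $(\zeta,\nabla\zeta)$ and $u$. Hence \eqref{mom0} gives
\begin{equation}\label{weak}
(\partial_t\Psi-iB\Psi,f)=\eps\jap{\mathsf R-\theta\ee,\nabla_0f^\hh}+O(\eps^2)|Bf|_0,
\end{equation}
where $\mathsf R$ is a finite sum of products of two functions bounded in $H^2(\St)$.

Cut $\St$ into unit cubes. The sum of the $L^2$ norms of $\mathsf R$ on these cubes is $O(1)$. On each cube, the $L^2$ norm of $\nabla_0f^\hh$ is at most $C|\nabla f|_{L^\infty}$. To see this, let $\gamma=e^{-\kappa\jap{X-X_0}}$ and test the equation for $f^\hh$ against $\gamma^2(f^\hh-f)$, which vanishes on the lid. For $\kappa$ small, the vertical Poincar\'e inequality gives $\|\gamma\nabla_0f^\hh\|_0\lesssim|\gamma\nabla f|_0$, uniformly in $X_0$ and $\delta$. We conclude that $\jap{\mathsf R,\nabla_0f^\hh}=O(|\nabla f|_{L^\infty})$.

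Now take $f=e^{itB}\chi(B)g$ with $|g|_0\le1$. The left-hand side of \eqref{weak} is $\frac d{dt}(\Psi,f)$. After integration in time, $\mathsf R$ contributes $O(\mathcal A_\chi(\delta,T/\eps))$. In the term containing $\theta$, write $f=\partial_t(iB)^{-1}f$ and integrate by parts. Since $\partial_t\theta=O(\eps)$, this term contributes $O(\eps)$. Taking the supremum over $g$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The closure of $I$ is compact. It is therefore enough to prove the theorem for $\delta$ in some neighborhood of each $\delta_*\ge0$ such that $\delta_*^2\in\overline I$. Let $\ell_*$ be the threshold given by Proposition \ref{decay} for $\delta_*$.

Assume \eqref{boot}, with a constant $K'\ge K$ to be chosen. We write $o(1)$ for quantities that tend to zero as $(\eps,r,\delta)\to(0,0,\delta_*)$ with $K'$ fixed, uniformly in the data and in $t\le t_1$.

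Let $W_k=\jap B^{k-1}\jap{\delta B}^k$. Since $B$ is a real operator, \eqref{spectral} gives $\W_k\approx|W_k\Psi|_0+|\zeta|_0$. Let $R=\max(K'^2,\ell_*+2)$. Choose $\chi$ supported in $(\ell_*,\infty)$ and equal to $1$ on $[\ell_*+1,R]$. We estimate $W_{N-1/2}\Psi$ on three parts of the spectrum of $B$.
\begin{itemize}
\item On $[0,\ell_*+1]$, its norm is at most $C(K,T,\ell_*)+o(1)$, by Lemma \ref{linear} and \eqref{k0}.
\item On $[\ell_*+1,R]$, its norm is at most $|W_{N-1/2}\Psi(0)|_0+o(1)\le CK+o(1)$, by Lemma \ref{linear} and Proposition \ref{decay}.
\item On $[R,\infty)$, its norm is at most $R^{-1/2}|W_N\Psi|_0\le CR^{-1/2}K'\le C$.
\end{itemize}
Thus $\W_{N-1/2}\le C(K,T,\ell_*)+o(1)$.

The field $\QQ u$ satisfies $\curl_0\QQ u=0$, $\Bo\QQ u=0$ and $\No_0\QQ u=\dot\zeta$. Moreover $\dv_0\QQ u=\dv_0u$ is $O(\eps)$ in $H^{N-1}$. So \eqref{dc3} gives $\|\QQ u\|_{N-1/2}\lesssim\W_{N-1/2}+\|u\|_0+o(1)$. The pair $(\PP u-v,\theta-\vartheta)$ is $O(1)$ in $H^N$, and it is $o(1)$ in $L^2$ by Proposition \ref{slow}. It is therefore $o(1)$ in $H^{N-1/2}$. Altogether, once the terms $o(1)$ are smaller than $1$,
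$$1+|\zeta|_{N-1/2}+\|(u,\theta)\|_{N-1/2}\le A\quad\text{on }[0,t_1],$$
where $A=A(K,T,\ell_*)$ \emph{does not depend on $K'$}.

By \eqref{k2}, $\M_{N-1/2}\le A':=C(K+A)e^{CAT}$. If $\eps K'^2\le1$, then \eqref{k1} gives $\M_N\le CKe^{CT(A'+1)}$. We now choose $K'=2CKe^{CT(A'+1)}$, and then take $\eps$, $r$ and $|\delta-\delta_*|$ small enough. The bound \eqref{boot} then improves to $\M_N\le K'/2$. By continuity and \S\ref{s22}, the solution exists on $[0,T/\eps]$ and satisfies \eqref{boot} there. Proposition \ref{slow} gives \eqref{error}.
\end{proof}

\subsection{Shallow Water limit}\label{s26}
When $\mu$ is small, the assumption on the rigid lid flow can be removed.

\begin{theorem}\label{th3}
Let $d=2$, and assume that $h-1$ is compactly supported. For all $K,T>0$ there exist $\eps_0,K_*>0$ such that, if $\eps,\mu\le\eps_0$, all admissible data with $\M_N(0)\le K$ give a smooth solution of \eqref{euler} on $[0,T/\eps]$. It satisfies $\M_N\le K_*$ and
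$$\|\PP u(t)-(V(\eps t),0)\|_0+\|\theta(t)-\Theta(\eps t)\|_0+\Big\|\eps\!\int_0^t\QQ u\Big\|_{L^\infty}\le K_*(r_\eps+\sqrt\mu).$$
Here $(V,\Theta)$ solves the lake equations \eqref{lake} with data $V^0=\int_{-1}^0(\PP u^0)_H\,dz$ and $\Theta^0=\int_{-1}^0\theta^0dz$.
\end{theorem}

\begin{proof}
By \eqref{chain}, $\nabla\cdot(hV^0)=0$. The lake equations are globally well posed. This is proved in \cite{LOT} for bounded domains, and we recall the a priori bound on the plane. The energy $\int h|V|^2$ is conserved, $h^{-1}\curl V$ is transported, and $\nabla\cdot V=-V\cdot\nabla\log h$. So $V$ is bounded in $H^1$, and then in $W^{1,4}$. Its curl and divergence are therefore bounded in $L^\infty$. The logarithmic inequality of Beale, Kato and Majda gives $|\nabla V|_{L^\infty}\le C(K)\log(2+|V|_N)$. The transport estimates for $h^{-1}\curl V$ and $\Theta$ then give $|(V,\Theta)|_N\le C(K,T)$ on $[0,T]$.

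Set $v=\mathcal R(hV)=(V,\delta z\,V\cdot\nabla h)$ and $\vartheta=\Theta$. Then $v=\PP v$, $\nn{(v,\vartheta)}_N\le C(K,T)$, and $v\cdot\nabla_0$ is the derivative along $V$ at fixed $z$. The equation for $\vartheta$ holds exactly, and in $L^2$
$$\partial_\tau v+v\cdot\nabla_0v+\vartheta\ee=\nabla_0(\delta zh\Theta-\pi)+O(\delta).$$
By Lemma \ref{leray}, $\|\partial_z(\PP u^0,\theta^0)\|_0\lesssim\delta K$. Also $(\PP u^0)_V$ vanishes on the lid. By the Poincar\'e inequality, the initial error is $O(\delta)$. So $(v,\vartheta)$ is a $(C\delta,C)$ rigid lid flow on $[0,T]$, with $C=C(K,T)$, and Theorem \ref{th2} applies.
\end{proof}

\appendix
\section{The div--curl problem and the Dirichlet--Neumann operator}\label{appA}
In this appendix $\eps=1$, all functions are smooth, and $|\zeta|_N\le c$ with $c$ small.

\subsection{Div--curl estimates}
For $\kappa\ge1$, one has $|g(z_0)|^2\lesssim\kappa\|g\|^2_{L^2(-1,0)}+\kappa^{-1}\|g'\|^2_{L^2(-1,0)}$. Applying this to $\hat f(\xi,\cdot)$ with $\kappa=\jap{\delta\xi}$, we get
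\begin{equation}\label{trace}
|f(\cdot,z_0)|_{k-1/2}\le|f(\cdot,z_0)|_{k,-1/2}\lesssim\nn f_k\qquad(k\ge1,\ -1\le z_0\le0).
\end{equation}
The relations $\nu\cdot\partial_yY=\dv Y-\bn\cdot Y$ and $\nu\wedge\partial_yY=\curl Y-\bn\wedge Y$ determine $\partial_yY$. Hence $\delta^{-1}\|\partial_zY\|_{k-1}\lesssim\|\bn Y\|_{k-1}+\|\DD Y\|_{k-1}$. By extension in $z$ and Fourier transform, $\|\bn Y\|_{k-1}\le\kappa\|Y\|_k+C_\kappa\|\Lambda^kY\|_0$ for every $\kappa>0$. So, for $1\le k\le N$, and for all $k\ge1$ if $\zeta=0$,
\begin{equation}\label{alg}
\|Y\|_k\lesssim\|\Lambda^kY\|_0+\delta\|\DD Y\|_{k-1},\qquad \nn Y_k\lesssim\|Y\|_k+\|\DD Y\|_{k-1}.
\end{equation}

\begin{proposition}\label{divcurl}
Let $\mathcal D_k(Y)=\|\DD Y\|_{k-1}+|\Bo Y|_{k-1,1/2}$. For real $k\in[1,N-\frac12]$,
\begin{align}
|\Ta Y|_{k,-1/2}+|\No Y|_{k-1,1/2}&\lesssim\nn Y_k+|\Bo Y|_{k-1,1/2},\label{dc1}\\
\nn Y_k&\lesssim\mathcal D_k(Y)+|\Ta Y|_{k,-1/2},\label{dc2}\\
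\nn Y_k&\lesssim\mathcal D_k(Y)+|\No Y|_{k-1,1/2}+\|Y\|_0.\label{dc3}
\end{align}
With $\Ta_0,\No_0$ in place of $\Ta,\No$, these estimates hold for $1\le k\le N$. If $\zeta=0$, they hold for all $k\ge1$.
\end{proposition}

\begin{proof}
For $k\le N$, we have $\|(\DD-\DD_0)Y\|_{k-1}\lesssim|\zeta|_N\nn Y_k$. For $k\le N-\frac12$, \eqref{trace} gives
$$|(\Ta-\Ta_0)Y|_{k,-1/2}+|(\No-\No_0)Y|_{k-1,1/2}\lesssim|\nabla\zeta\otimes\ul Y|_{k-1/2}\lesssim|\zeta|_N\nn Y_k .$$
As $c$ is small, we may assume that $\zeta=0$.

We have $|\No_0Y|_{k-1,1/2}\lesssim|\No_0Y|_{k-1}+|\ul Y_V|_{k,-1/2}$ and
$$\No_0Y=\Bo Y-\nabla h\cdot Y_H(\cdot,-1)+\int_{-1}^0\delta^{-1}\partial_zY_V\,dz .$$
So \eqref{dc1} follows from \eqref{trace}.

Next, integrate the identity $|\nabla Y|^2=(\dv Y)^2+\frac12|\curl Y|^2+\dv(Y\cdot\nabla Y-Y\dv Y)$ over $\Omega$ and divide by $\delta$. The boundary terms are
$$2\int_{z=0}Y_H\cdot\nabla\No_0Y\,dX-\int_{z=-1}\big(2Y_H\cdot\nabla\Bo Y-\nabla^2h(Y_H,Y_H)\big)\,dX .$$
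Therefore
$$\nn Y_1^2\lesssim\|\DD Y\|_0^2+|\Ta_0Y|_{1,-1/2}|\No_0Y|_{0,1/2}+\nn Y_1\big(|\Bo Y|_{0,1/2}+\|Y\|_0\big).$$
We bound one factor of the middle term by \eqref{dc1}. For $k=1$, this gives \eqref{dc3}, and it gives \eqref{dc2} with an extra term $\|Y\|_0$.

To remove that term, let $\phi=-\int_y^0Y_V\,dy'$. The field $Y-\nabla\phi$ is horizontal, its trace on the lid is $\Ta_0Y$, and its $y$ derivative is bounded by $|\curl Y|$. So $\|Y-\nabla\phi\|_0\lesssim|\Ta_0Y|_0+\|\DD Y\|_0$. Moreover
$$|\jap{Y,\nabla\phi}|=|\jap{\dv Y,\phi}+(\Bo Y,\phi(\cdot,-1))|\lesssim\mathcal D_1(Y)\|Y\|_0 .$$
Hence $\|Y\|_0\lesssim\mathcal D_1(Y)+|\Ta_0Y|_0$.

For $k>1$, apply the case $k=1$ to $\Lambda^{k-1}Y$. The commutators with $\DD_0$ and $\Bo$ are bounded by $C\nn{\Lambda^{k-2}Y}_1\le\kappa\nn{\Lambda^{k-1}Y}_1+C_\kappa\nn Y_1$. This controls $\|\Lambda^kY\|_0$, and \eqref{alg} concludes.
\end{proof}

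\begin{lemma}\label{leray}
For integers $k\ge1$, one has $\|\PP Y\|_k+\|\QQ Y\|_k\lesssim\|Y\|_k$ and $\nn{\PP Y}_k\lesssim\nn Y_k$.
\end{lemma}

\begin{proof}
The field $\QQ Y=\nabla_0\phi$ satisfies $\jap{\nabla_0\phi,\nabla_0g}=\jap{Y,\nabla_0g}$ for all $g$. In terms of the derivatives $(\nabla_X,\delta^{-1}\partial_z)$ on $\St$, this problem is coercive with smooth coefficients, uniformly in $\delta$. Differentiating it in $X$ gives $\|\Lambda^k\QQ Y\|_0\lesssim\|Y\|_k$. We conclude by \eqref{alg}, since $\DD_0\QQ Y=(\dv_0Y,0)$ and $\DD_0\PP Y=(0,\curl_0Y)$.
\end{proof}

\subsection{The Dirichlet--Neumann operator}
\begin{proposition}\label{DN}
One has $(Gf,f)+|f|_0^2\approx|\lambda f|_0^2$. If $\varpi=\Lambda^{k-1}\jap{\delta D_X}^{l+1/2}$, with $k$ and $k+l$ in $[0,N-\frac32]$, then
$$|\varpi Gf|_0\lesssim|\lambda^2\varpi f|_0\lesssim|\varpi(1+G)f|_0 .$$
If $\zeta=0$, the upper bound on $k$ and $k+l$ is not needed. For a smooth solution satisfying \eqref{Mm}, one also has
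$$|\varpi[D_t,G]f|_0\lesssim m|\lambda^2\varpi f|_0 .$$
\end{proposition}

\begin{proof}
We view these estimates as bounds on the operators $G$, $(1+G)^{-1}$ and $[D_t,G]$. It is then enough to treat $l=0$.

Comparing $f^\hh$ with the extension $e^{\delta z|D_X|}f$ gives $(Gf,f)\lesssim|\lambda f|_0^2$. The converse bound follows from \eqref{trace} and the Poincar\'e inequality. This proves the first assertion, and the case $k=0$ for $G$ and $(1+G)^{-1}$.

For $k\ge1$, let $Y=\nabla f^\hh$. Then $\mathcal D_k(Y)=0$ and $\Ta Y=\nabla f$. Proposition \ref{divcurl} gives
$$|Gf|_{k-1,1/2}\lesssim\nn Y_k\lesssim|f|_{k+1,-1/2}\lesssim|Gf|_{k-1,1/2}+|\lambda f|_0 .$$
Since $|f|_{k-1,1/2}\le\kappa|f|_{k+1,-1/2}+C_\kappa|\lambda f|_0$, the bound on $(1+G)^{-1}$ follows from the case $k=0$. The values $0<k<1$ are obtained by interpolation.

For the commutator, first let $k\ge1$, and set $Y'=\dot Y-\nabla(\dot f)^\hh$. By \eqref{comm} and \eqref{lie},
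$$\DD Y'=\nabla u*\nabla Y,\qquad \Bo Y'=u*Y,\qquad \Ta Y'=-\ul Y_j\nabla\ul u_j .$$
The last expression is the trace of $-Y_j\bn u_j$, and $\nn{Y_j\bn u_j}_k\lesssim\nn Y_k\nn{\bn u}_{N-3/2}$. So \eqref{dc2} and \eqref{dc1} give $|\No Y'|_{k-1,1/2}\lesssim m\nn Y_k$. Now
$$[D_t,G]f=\No Y'-\ul Y_H\cdot D_t\nabla\zeta,\qquad D_t\nabla\zeta=\nabla\dot\zeta+\nabla\ul u*\nabla\zeta,$$
and $|\ul Y_H\cdot D_t\nabla\zeta|_{k-1,1/2}\lesssim|\ul Y|_{k-1/2}|D_t\nabla\zeta|_{N-5/2,1/2}\lesssim m\nn Y_k$. This proves the estimate for $k\ge1$.

The adjoint of $[D_t,G]=\partial_tG+[\ul u_H\cdot\nabla,G]$ is $[D_t,G]+[\nabla\cdot\ul u_H,G]$. It satisfies the estimate with $k=1$, because $|\nabla\cdot\ul u_H|_2\lesssim m$. By duality, $[D_t,G]$ satisfies the estimate with $k=-1$. Interpolation covers $0\le k<1$.
\end{proof}

Let $\zeta=0$. With $k=j+1$ and $l=-k/2$, the proposition gives $|\lambda^j(1+B^2)f|_0\approx|\lambda^{j+2}f|_0$. So $|\jap B^jf|_0\approx|\lambda^jf|_0$ for even integers $j\ge0$, and by interpolation for all real $j\ge0$. Since $\jap\xi^k\jap{\delta\xi}^l\approx\lambda^k+\delta^{k+2l}\lambda^{2k+2l}$, we obtain
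\begin{equation}\label{spectral}
|f|_{k,l}\approx|\jap B^k\jap{\delta B}^{k+2l}f|_0\qquad(k,l\ge0).
\end{equation}

\subsection{Decay in time average}
\begin{proposition}\label{decay}
Assume that $h-1$ is compactly supported. Let $\delta_*\in[0,1]$, with $\delta_*>0$ if $d=1$. There is $\ell_*\ge0$ such that, for every $\chi$ supported in $(\ell_*,\infty)$, the quantity $\mathcal A_\chi(\delta,S)$ of \eqref{defA} tends to $0$ as $(\delta,S)\to(\delta_*,\infty)$.
\end{proposition}

\begin{proof}
Let $|f|_{ul}$ be the supremum of the $L^2$ norms of $f$ on unit balls. Define $\mathcal A'$ as in \eqref{defA}, with $|\cdot|_{ul}$ in place of $|\nabla\cdot|_{L^\infty}$. Since $|\nabla f|_{L^\infty}^2\lesssim|f|_{ul}|f|_6$, \eqref{spectral} gives $\mathcal A_\chi^2\le C_\chi\mathcal A'$. Cutting $[0,S]$ into intervals of length $S_1$ and using unitarity, we get
\begin{equation}\label{sub}
\mathcal A'(\delta,S)\le2\mathcal A'(\delta,S_1)\qquad(S\ge S_1).
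\end{equation}
It is therefore enough to show that $\mathcal A'(\cdot,S_1)$ is continuous for each $S_1$, and that $\mathcal A'(\delta_*,S)\to0$ as $S\to\infty$.

\emph{Step 1: continuity in $\delta$.} By the continuous functional calculus, it suffices to prove that $\mathcal G_\delta=(1+B_\delta^2)^{-1}$ is norm continuous on $[0,1]$. For $\delta>0$,
\begin{equation}\label{form}
|B_\delta f|_0^2=\min_{\ul g=f}\int_\St\Big(h\big|\nabla_Xg-\tfrac zh\nabla h\,\partial_zg\big|^2+\frac{|\partial_zg|^2}{\delta^2h}\Big).
\end{equation}
Hence $\mathcal G_\delta\le\mathcal G_{\delta'}\le(\delta'/\delta)^2\mathcal G_\delta$ for $0<\delta<\delta'$, which gives continuity on $(0,1]$. With $Y=\nabla_0f^\hh$, \eqref{chain} gives
$$(B_\delta^2-B_0^2)f=-\nabla\cdot\Big(h\int_{-1}^0(Y_H-\ul Y_H)\,dz\Big).$$
The $L^2$ norm of this function is at most $C\delta\nn Y_2\lesssim\delta|f|_3$. So $\mathcal G_\delta-\mathcal G_0$ is $O(\delta)$ from $H^1$ to $L^2$. It is $O(1)$ from $L^2$ to $H^1$ by Proposition \ref{DN}, hence from $H^{-1}$ to $L^2$ by duality. By interpolation, it is $O(\delta^{1/2})$ on $L^2$.

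From now on $\delta=\delta_*$, and constants may depend on it.

\emph{Step 2: the eigenvalues of $B$ are bounded.} If $\delta=0$, there is no positive eigenvalue, by Rellich's uniqueness theorem and unique continuation. We then take $\ell_*=0$.

If $\delta>0$, we use a multiplier identity of the type used for uniqueness in \cite{KMV}. Let $Bf=\ell f$, with $f$ real and $|f|_0=1$, and let $\phi=f^\hh$. Let $\gamma(y)$ be smooth, equal to $0$ near $y=0$ and to $1$ for $y\le-\delta h_{\min}$. The field
$$\mathbf X=\big(X,\ y+\delta\gamma(y)(h-X\cdot\nabla h)\big)$$
is Lipschitz and tangent to $\partial\Omega$. Multiply $\Delta\phi=0$ by $\mathbf X\cdot\nabla\phi$ and by a cutoff in $X$ at a scale tending to infinity. In the limit we get
$$\int_\Omega\Big(\partial_i\mathbf X_j\,\partial_i\phi\,\partial_j\phi-\tfrac12\dv\mathbf X\,|\nabla\phi|^2\Big)=-\tfrac d2\,\delta\ell^2=-\tfrac d2\int_\Omega|\nabla\phi|^2 .$$
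Outside the support of $\gamma$, the integrand on the left is $\frac{1-d}2|\nabla\phi|^2$. Therefore
$$\delta\ell^2=\int_\Omega|\nabla\phi|^2\le C\int_{\Omega\cap\operatorname{supp}\gamma}|\nabla\phi|^2\le C\int_\Omega\phi^2\le C .$$
The second inequality is Caccioppoli's, with a cutoff depending only on $y$. The last one follows by duality from the $H^2$ regularity of the Laplacian with Dirichlet condition on the lid and Neumann condition at the bottom. So the eigenvalues are bounded by some $\ell_*$.

\emph{Step 3: balls far from the topography.} Let $B^\flat$ and $\mathcal G^\flat$ be the operators corresponding to $h=1$. Then $B^\flat$ has symbol $(|\xi|\tanh(\delta|\xi|)/\delta)^{1/2}$, or $|\xi|$ if $\delta=0$. The kernel of $e^{itB^\flat}\chi^2(B^\flat)$ tends to zero in $L^\infty$ as $|t|\to\infty$. For $d=2$, this is because the radial derivative of the symbol does not vanish and circles are curved. For $d=1$ and $\delta>0$, the symbol is analytic and not affine on $(0,\infty)$, and van der Corput's lemma applies. By the $TT^*$ argument,
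$$\sup_{|g|_0\le1}\Big(\frac1S\int_0^S|e^{itB^\flat}\chi(B^\flat)g|_{L^\infty}dt\Big)^2\le\frac1{S^2}\iint_{[0,S]^2}\|e^{i(t-t')B^\flat}\chi^2(B^\flat)\|_{L^1\to L^\infty}\,dt\,dt'\longrightarrow0 .$$

Moreover, $\mathcal G^\flat-\mathcal G_\delta$ is compact. Indeed, for $\delta>0$, $((\mathcal G^\flat-\mathcal G_\delta)f,g)$ is the difference of the bilinear forms in \eqref{form} for $h$ and for $1$, evaluated on the respective harmonic extensions of $\mathcal G^\flat f$ and $\mathcal G_\delta g$. The coefficients of this difference are compactly supported. For $f,g$ bounded in $L^2$, the first extension is bounded in $H^{3/2}(\St)$ and the second in $H^1(\St)$, so Rellich's compactness theorem applies. For $\delta=0$, use the forms $\int h|\nabla f|^2$ and $\int|\nabla f|^2$ in the same way.

It follows that $e^{itB}\chi(B)-e^{itB^\flat}\chi(B^\flat)$ is compact. It is also norm continuous in $t$. Let $\kappa>0$. We first choose $S_1$ large, using the flat decay, and then $R$ large, using this compactness. The part of $\mathcal A'(\delta,S_1)$ due to the balls contained in $\{|X|>R\}$ is then at most $\kappa$. As in \eqref{sub}, the same part of $\mathcal A'(\delta,S)$ is at most $2\kappa$ for all $S\ge S_1$.

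\emph{Step 4: the remaining balls.} The operator $\mathcal K=\chi(B)\mathbf 1_{|X|\le R+2}\chi(B)$ is compact. By Step 2, it vanishes on the eigenvectors of $B$. The RAGE theorem, in its operator norm form \cite[\S5.4]{CFKS}, states that for such an operator
$$\Big\|\frac1S\int_0^Se^{-itB}\mathcal Ke^{itB}dt\Big\|\longrightarrow0\qquad(S\to\infty).$$
By the Cauchy--Schwarz inequality in time, the contribution of the remaining balls tends to zero. Hence $\limsup_{S\to\infty}\mathcal A'(\delta,S)\le2\kappa$, and $\kappa$ is arbitrary.
\end{proof}

\section{Propagation of regularity}\label{appB}
Here $\eps=1$ and $\delta$ is fixed. The argument is the classical estimate with Alinhac's good unknown (see for instance \cite{F}), carried out with a regularized weight.

\begin{lemma}
Let $k\ge5$ be an integer. Consider a solution of \eqref{euler} with admissible data, bounded in $H^k$ on $[0,t_0]$, and with $J$ and $a$ bounded away from zero. Then it is bounded in $H^{k+1}$ on $[0,t_0]$. By induction, it is smooth.
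\end{lemma}

\begin{proof}
Constants may depend on $\delta$, on the data and on the assumed bounds, but not on the parameter $\kappa\in(0,1]$. Let $j=k+1$. Let $\|\cdot\|_{(i)}$ be the norm with Fourier weight $w_i(\xi)=\jap\xi^i\jap{\kappa\xi}^{-2}$, on $\R^d$, on $\R^{d+1}$, or on $\St$ by restriction. It is equivalent to the infimum of $\|f_1\|_i+\kappa^{-2}\|f_2\|_{i-2}$ over $f=f_1+f_2$. So linear estimates valid at the levels $i$ and $i-2$ hold in this norm. In particular, by the chain rule, a smooth function of $f$ that vanishes at $0$ is bounded by $C\|f\|_{(i)}$ in this norm, if $i\ge3$ and $f$ is bounded in $H^{i-1}$. For $i\ge4$ we also have
$$|w_i(\xi+\xi')-w_i(\xi)-w_i(\xi')|\lesssim\jap{\xi'}w_{i-1}(\xi)+\jap\xi w_{i-1}(\xi').$$
By Young's inequality, if $w_i$ acts in $X$ on $\St$, or in all variables on the whole space,
\begin{equation}\label{leib}
\|w_i(fg)-fw_ig-gw_if\|_0\lesssim\|f\|_3\|g\|_{(i-1)}+\|g\|_3\|f\|_{(i-1)}.
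\end{equation}
The quantity $n=1+\|\zeta\|_{(j)}+\|(u,\theta)\|_{(j)}$ is bounded on $[0,t_0]$ for each $\kappa$. We show that the bound is uniform in $\kappa$.

\emph{Pressure.} On $\St$, $p$ solves a second order elliptic problem in divergence form, with Dirichlet condition $\zeta$ at the top and a Neumann condition at the bottom. Up to constants, its coefficients are in $H^{k-1}$, so it is well posed in $H^i$ for $2\le i\le k$. Hence $p$ is bounded in $H^k$. Differentiating the problem in time shows that $\partial_tp$ is bounded in $H^{k-1}$. Differentiating it in $X$ and using the levels $k$ and $k-2$ gives $\|\bn p\|_{(j-1)}\lesssim n$. The equation itself then controls $\partial_z^2p$. Thus $\|p\|_{(j)}+\|\partial_t(u,\sigma)\|_{(j-1)}\lesssim n$.

\emph{Horizontal derivatives.} Let $w=w_j(D_X)$ and $f^\sharp=wf-\delta\,\partial_yf\;w(\sigma-z)$. Let $\partial$ be a derivative in the physical variables $(t,X,y)$. For $f=u$ or $p$, the chain rule and \eqref{leib} give $w\partial f=\partial f^\sharp+O(n)$ in $L^2$. Therefore, with errors in $L^2$,
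$$\rho D_tu^\sharp+\nabla p^\sharp=O(n),\quad \dv u^\sharp=O(n),\quad \ul{p^\sharp}=\ul\rho\,a\,w\zeta,\quad D_tw\zeta=\No u^\sharp+O(n).$$
We also have $\|p^\sharp\|_0\lesssim n$ and, at the bottom, $|\Bo u^\sharp|_{1/2}+|p^\sharp|_{-1/2}\lesssim n$. For fixed $\kappa$, the operator $w$ has order $k-1$, so we may multiply the first equation by $u^\sharp$ and integrate by parts. Since $D_t(\ul\rho a)$ is bounded, we get
$$\frac d{dt}\Big(\int_\St\rho|u^\sharp|^2J+\int_{\R^d}\ul\rho\,a|w\zeta|^2\Big)\lesssim n^2 .$$

\emph{Vertical derivatives.} Extend the transport equation \eqref{vort} to $\R^{d+1}$, as in the proof of \eqref{k2}. Its solution is bounded in $H^{k-1}$. Its vector field and its source are $O(n)$ in $\|\cdot\|_{(j-1)}$. So \eqref{leib} gives $\|Z(t)\|_{(j-1)}\lesssim1+\int_0^tn$. Finally, the proof of \eqref{alg} applies in these norms and gives
$$n\lesssim1+|w\zeta|_0+\|u^\sharp\|_0+\|Z\|_{(j-1)} .$$
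By Gronwall's lemma, $n$ is bounded independently of $\kappa$. We conclude by letting $\kappa\to0$.
\end{proof}

\end{document}
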